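# Cycle-based Kikuchi Bounds for Direct and Inverse Inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cycle-based cluster variational methods add to the Bethe entropy one correction for each element of a cycle basis. Their advantage over belief propagation has been supported mainly by experiments. We prove it for the partition function of binary attractive Markov random fields. On any graph, with arbitrary local fields and coupling strengths, every weakly fundamental family of cycles satisfies $Z_{\rm Bethe}\le Z_{\rm Kikuchi}\le Z$. This strengthens Ruozzi's bound $Z_{\rm Bethe}\le Z$ for pairwise models, and reverses an inequality suggested by Furtlehner and Decelle. The proof rests on an entropy inequality for regions which overlap along a forest. It also yields an explicit loop correction to belief propagation which remains a lower bound on $Z$. For the inverse problem, we reduce maximum likelihood estimation on a cycle, frustrated or not, to one scalar equation which bisection always solves.

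## 1 Introduction

A binary pairwise Markov random field on a finite simple graph $G=(V,E)$ is a measure

$$
P_\theta(x)=\frac1{Z}\exp\Big(\sum_{v\in V}h_vx_v+\sum_{uv\in E}J_{uv}x_ux_v\Big),\qquad x\in\{0,1\}^V, \tag{1.1}
$$

with parameters $\theta=(h,J)$. It is *attractive*, or ferromagnetic, if all $J_{uv}\ge0$. The fields are unrestricted. Two tasks arise.

*Direct problem:* compute $Z$ and the marginals from $\theta$. For attractive models, approximating $Z$ is equivalent to approximately counting independent sets in bipartite graphs [17]. No polynomial approximation scheme is known for that problem [18].

*Inverse problem:* find the $\theta$ of maximal likelihood from empirical single and pairwise marginals.

Belief propagation (BP) addresses the first task through the Bethe approximation. Generalized belief propagation [3] replaces it by Kikuchi's approximation [2], and Welling, Minka and Teh [4] proposed to take independent cycles as regions. Gelfand and Welling [5] singled out the weakly fundamental bases. Furtlehner and Decelle [1] turned this choice into two scalable algorithms, GCBP for the direct problem and KIC for the inverse one. They proved exactness when the dual graph of the cycles is a tree, and observed numerically large gains over BP elsewhere.

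Three questions remain after [1].

1. When is the cycle approximation certain to improve on Bethe's? For ferromagnets, Section 5.3 of [1] tentatively suggests that it overshoots, so that the free energies at the exact marginals would obey $\mathcal F_{\rm Kikuchi}\le\mathcal F\le\mathcal F_{\rm Bethe}$.
2. How should an overcounting of loops be compensated?
3. Can the elementary step of KIC, the inverse problem on one cycle, be solved reliably? The fixed point iteration of [1] has only a conditional, local guarantee, and the alternative line search ranges over $2^n$ branches for a cycle of length $n$.

The reference result on the first question concerns the Bethe level. Ruozzi [7] proved $Z_{\rm Bethe}\le Z$ for log-supermodular models, as conjectured in the attractive case by Sudderth, Wainwright and Willsky [6]. Weller and Jebara [9] showed that clamping variables improves this bound. Clamping $k$ variables costs a factor $2^k$ and gains at most $k\log2$ in $\log Z_{\rm Bethe}$. The loop series [10] is exact but has terms of both signs, and rigorous cluster corrections to BP require a decay of the loop weights [19]. Concavity of reweighted Kikuchi entropies is studied in [16], and corrections to the Bethe permanent in [20].

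Some Kikuchi bounds follow from these or older results. Link-disjoint cycles can be regarded as factors, so that [7] applies. Without fields, the symmetric solution is a Bethe approximation of a dual model [22], which falls within the scope of [7, 8]. On the homogeneous square lattice, the plaquette approximation coincides with the variational one of Kramers and Wannier [2]. We know of no such bound for cycles sharing links in arbitrary fields, even for the plaquettes of a square grid. That is the case treated here.

Section 2 fixes notation and states the results. Section 3 proves $Z_{\rm Kikuchi}\le Z$ and Section 4 proves $Z_{\rm Bethe}\le Z_{\rm Kikuchi}$. Section 5 deals with overcounting and Section 6 with the inverse problem. The work is theoretical and reports no experiments.

## 2 Bethe and cycle-based Kikuchi approximations

### 2.1 Beliefs and the Bethe approximation

*Pair beliefs* $b$ are strictly positive distributions $b_v$ and $b_\ell$ on vertices and links, such that $b_{uv}$ has marginals $b_u$ and $b_v$. We write

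$$
p_v=b_v(1),\qquad \xi_\ell=b_\ell(1,1),\qquad \sigma_v^2=p_v(1-p_v),\qquad \rho_{uv}=\frac{\xi_{uv}-p_up_v}{\sigma_u\sigma_v},
$$

and $\theta\cdot b=\sum_vh_vp_v+\sum_\ell J_\ell\xi_\ell$. The beliefs are *attractive* if all $\rho_\ell\ge0$.

Let $H$ denote entropy, let $S_v=H(b_v)$, and let $I_\ell$ be the mutual information of $b_\ell$. At fixed vertex beliefs,

$$
\frac{\partial I_\ell}{\partial\xi_\ell}=\hat J_\ell:=\log\frac{b_\ell(0,0)\,b_\ell(1,1)}{b_\ell(0,1)\,b_\ell(1,0)}, \tag{2.1}
$$

which has the sign of $\rho_\ell$. The Bethe entropy of a graph $A$ carrying pair beliefs, and the Bethe partition function, are

$$
S_B(A)=\sum_{v\in A}S_v-\sum_{\ell\in A}I_\ell,\qquad \log Z_{\rm Bethe}=\sup_b\big[\theta\cdot b+S_B(G)\big].
$$

The supremum is attained at a BP fixed point with strictly positive beliefs [3]. At any BP fixed point, $\hat J_\ell=J_\ell$.

Three standard facts will be used.

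**(A)** For a distribution $P$ and a positive function $\Phi$, one has $H(P)+\mathbb E_P\log\Phi\le\log\sum_x\Phi(x)$.

**(B)** A positive function on $\{0,1\}^k$ is *log-supermodular* if $\Phi(x)\Phi(y)\le\Phi(x\wedge y)\Phi(x\vee y)$. The weight of an attractive model has this property. Summing over variables preserves it, by the four functions theorem [13] (see [7, Section 3]). In particular, any two variables of an attractive model have non-negative covariance.

**(C)** On a path, the Markov chain with pair marginals $b_\ell$ has entropy $S_B$. The correlation coefficient of its two ends is $\prod_\ell\rho_\ell$, because conditional expectations given a binary variable are affine.

### 2.2 Cycle regions

Let $\mathcal C$ be a family of simple cycles of $G$. *Consistent beliefs* are pair beliefs together with, for each $c\in\mathcal C$, a distribution $b_c$ on the variables of $c$ whose link marginals are the $b_\ell$. Set

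$$
\Delta S_c=H(b_c)-S_B(c),\qquad S_{\mathcal C}(b)=S_B(G)+\sum_{c\in\mathcal C}\Delta S_c,\qquad \log Z_{\mathcal C}=\sup_b\big[\theta\cdot b+S_{\mathcal C}(b)\big]. \tag{2.2}
$$

Expanding $S_{\mathcal C}$ gives the counting numbers of [1, 4], so $Z_{\mathcal C}$ is the cycle-based Kikuchi partition function. By continuity, allowing zeros in the beliefs would not change it.

The family is *weakly fundamental* if it can be ordered so that each cycle contains a link lying in no earlier cycle. It need not be a complete basis, and two cycles may share several links. Examples are:

- the bounded faces of a 2-connected plane graph;
- the fundamental cycles of a spanning tree;
- the output of the relaxed selection heuristic of [1, Section 4.2].

We shall need one identity. Label a cycle $c$ by $i\in\mathbb Z/n\mathbb Z$, and write $\beta_i(x,y)$ and $\rho_i$ for the belief and the correlation on the link $(i,i+1)$. Let $T_1,\dots,T_n$ be positive $2\times2$ stochastic matrices, with $\tau_i=\det T_i$. Their product has trace $1+\prod_i\tau_i$. Hence

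$$
P_T(x)=\frac{\prod_iT_i(x_i,x_{i+1})}{1+\prod_i\tau_i} \tag{2.3}
$$

is a model of the form (1.1) on $c$, whose $i$-th coupling has the sign of $\tau_i$. Call its parameters $\theta_T$. Averaging each term of $-\log P_T$ against the pair beliefs gives

$$
\log Z_c(\theta_T)-\theta_T\cdot b=S_B(c)+\log\Big(1+\prod_i\tau_i\Big)+\sum_iK_i, \tag{2.4}
$$

where

$$
K_i=\sum_{x,y}\beta_i(x,y)\log\frac{\beta_i(y|x)}{T_i(x,y)}\ge0.
$$

The choice $T_i(x,y)=\beta_i(y|x)$ has $K_i=0$ and $\tau_i=\rho_i\sigma_{i+1}/\sigma_i$. With (A), it recovers an inequality of [1, Section 5.3]:

$$
\Delta S_c\le\log(1+Q_c),\qquad Q_c:=\prod_{\ell\in c}\rho_\ell. \tag{2.5}
$$

### 2.3 Main contributions

**Theorem 2.1.** *Let the model (1.1) be attractive and let $\mathcal C$ be weakly fundamental.*

*(i) All consistent beliefs satisfy $\theta\cdot b+S_{\mathcal C}(b)\le\log Z$.*

*(ii) One has*

$$
Z_{\rm Bethe}\le Z_{\mathcal C}\le Z.
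$$

*The first inequality is strict if some cycle of $\mathcal C$ has all its couplings positive.*

Part (i) applies to every fixed point of GCBP on such a family, stable or not. The theorem extends at once to models which become attractive after flipping some variables. We also obtain:

- a closed-form loop correction to BP which is a rigorous lower bound (Corollary 4.3);
- the ordering $\mathcal F\le\mathcal F_{\rm Kikuchi}\le\mathcal F_{\rm Bethe}$ at the exact marginals, and a counterexample to the ordering suggested in [1] (Proposition 4.5);
- weights which keep the bound valid for overcomplete families, asymptotically optimal for the plaquettes of $\mathbb Z^d$ (Proposition 5.1);
- a solver for the inverse problem on a cycle which works whenever a solution exists, with $O(n)$ operations per bisection step (Theorem 6.1).

## 3 Loop entropy and gluing of regions

### 3.1 Loop entropy

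Pair beliefs need not be the marginals of any distribution. We therefore ask only that correlations be at least as large as the prescribed ones. For a graph $A$ carrying pair beliefs, let $\mathcal P(A)$ be the set of distributions of its variables such that

$$
\mathbb E\,x_v=p_v\quad(v\in A),\qquad \mathbb E\,x_ux_v\ge\xi_{uv}\quad(uv\in A).
$$

The following duality is due to Lauritzen, Uhler and Zwiernik [12].

**Lemma 3.1.** *One has*

$$
S^+(A):=\max_{P\in\mathcal P(A)}H(P)=\min_{\theta\ \rm attractive}\big[\log Z_A(\theta)-\theta\cdot b\big]. \tag{3.1}
$$

*Both optima are attained by one attractive model $P^*$. Its marginal on $\ell$ equals $b_\ell$ whenever $J_\ell^*>0$.*

*Proof.* See Appendix A. ∎

For attractive beliefs, define the *loop entropy*

$$
\Lambda(A)=S^+(A)-S_B(A).
$$

It is additive over disjoint unions. It vanishes on a single vertex and, by (2.1), on a single link.

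### 3.2 Folding

The key step compares a graph with the one obtained by merging two copies of a vertex. Case (b) below is a fold in the sense of Stallings [14]. Step-by-step contraction has been used for Bethe bounds in [15]. What matters here is that a fold costs only a conditional entropy.

**Lemma 3.2.** *Let $A'$ carry attractive beliefs. Let $u',u''$ be non-adjacent vertices with the same belief, such that either*

*(a) they have no common neighbour, or*

*(b) they have exactly one common neighbour $v$, and the links $u'v$, $u''v$ carry the same belief.*

*Let $A$ be obtained by merging $u',u''$ into a vertex $u$ and, in case (b), the two links into one link $uv$. Then $\Lambda(A)\ge\Lambda(A')$.*

*Proof.* Consider case (b). Since $S_B(A')=S_B(A)+S_u-I_{uv}$, by (3.1) it suffices to show that

$$
H(P)+\theta\cdot b\le\log Z_A(\theta)+S_u-I_{uv} \tag{3.2}
$$

for every $P\in\mathcal P(A')$ and every attractive $\theta$ on $A$.

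Lift $\theta$ to $A'$ by giving $h_u$ and $J_{uv}$ to $u'$ and $u'v$, and zero to $u''$ and $u''v$. Let $\Phi$ be the unnormalized weight of the lifted model. The couplings are non-negative, so $\theta\cdot b\le\mathbb E_P\log\Phi$.

Let $e^{f(x_v,x_{u'},x_{u''})}$ be the sum of $\Phi$ over all the other variables. By (B), $f$ is supermodular. Moreover

$$
\sum_{y,z}e^{f(y,z,z)}=Z_A(\theta).
$$

Write $(Y,X',X'')$ for $(x_v,x_{u'},x_{u''})$ under $P$. Applying (A) conditionally on these three variables gives

$$
H(P)+\theta\cdot b\le H(Y,X',X'')+\mathbb E f(Y,X',X''). \tag{3.3}
$$

The rest of the argument is symmetric in the two copies, so we may assume $\mathbb E[X'Y]\ge\mathbb E[X''Y]$. We replace $X''$ by the more correlated copy $X'$.

*Energy.* By supermodularity, $D(y,z)=f(y,z,1)-f(y,z,0)$ is non-decreasing in both arguments. Therefore

$$
f(Y,X',X')-f(Y,X',X'')=(X'-X'')\,D(Y,X')\ge(X'-X'')\,D(Y,0).
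$$

Indeed, the last step is an equality if $X'=0$, and $X'-X''\ge0$ if $X'=1$. Since $\mathbb EX'=\mathbb EX''$, the right-hand side has expectation

$$
\big(D(1,0)-D(0,0)\big)\,\mathbb E\big[(X'-X'')Y\big]\ge0.
$$

*Entropy.* We have $\mathbb E[X''Y]\ge\xi_{uv}\ge p_up_v$. By (2.1), the mutual information of $X''$ and $Y$ is at least $I_{uv}$. Hence

$$
H(Y,X',X'')\le H(Y,X')+H(X''|Y)\le H(Y,X')+S_u-I_{uv}.
$$

Insert both estimates in (3.3). Since (A) gives $H(Y,X')+\mathbb Ef(Y,X',X')\le\log Z_A(\theta)$, we obtain (3.2).

Case (a) is the same argument with $Y$ constant and $I_{uv}$ replaced by $0$. ∎

**Proposition 3.3.** *Let $G$ carry attractive beliefs. If two subgraphs intersect in a forest, then*

$$
\Lambda(A_1\cup A_2)\ge\Lambda(A_1)+\Lambda(A_2).
$$

*Consequently, if each of the subgraphs $A_1,\dots,A_m$ meets the union of its predecessors in a forest, then*

$$
S^+(G)\ge S_B(G)+\sum_k\Lambda(A_k). \tag{3.4}
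$$

*This applies to the cycles of any weakly fundamental family.*

*Proof.* Start from disjoint copies of $A_1$ and $A_2$. Root each tree of the intersection, and merge the two copies of each common vertex, parents before children.

When $u$ is treated, its two copies are not adjacent. A common neighbour of theirs must be an already merged vertex, joined to $u$ in the forest. There is none if $u$ is a root, and otherwise there is exactly one, its parent. Lemma 3.2 therefore applies at every step, and the final graph is $A_1\cup A_2$.

For (3.4), iterate, and then add the remaining vertices and links of $G$ one at a time. Finally, a cycle containing a new link meets the earlier cycles in a proper subgraph of itself, which is a forest. ∎

The regions in (3.4) need not be cycles. With no regions at all, the argument gives a short proof of Ruozzi's bound for pairwise models.

### 3.3 Beliefs with negative correlations

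The supremum in (2.2) also ranges over beliefs which are not attractive, and Lemma 3.2 does not cover them. We remove the signs with the double cover of a signed graph [23].

**Proposition 3.4.** *If $\mathcal C$ is weakly fundamental, all consistent beliefs satisfy $S_{\mathcal C}(b)\le S^+(G)$.*

*Proof.* Put $\epsilon_\ell=-1$ if $\rho_\ell<0$, and $\epsilon_\ell=1$ otherwise. Let $\tilde G$ have vertices $(v,s)$ with $s=\pm1$, and links joining $(u,s)$ to $(v,\epsilon_{uv}s)$ for $uv\in E$. Lift the beliefs by letting $(v,1)$ stand for $x_v$ and $(v,-1)$ for $1-x_v$. Each lifted link has correlation $|\rho_\ell|$, so the lifted beliefs are attractive. Also $S_B(\tilde G)=2S_B(G)$.

A cycle with an odd number of negative links has $Q_c\le0$, hence $\Delta S_c\le0$ by (2.5). Any other cycle lifts to two disjoint cycles $\tilde c$. A relabelled copy of $b_c$ belongs to $\mathcal P(\tilde c)$, so $\Lambda(\tilde c)\ge\Delta S_c$. These lifts, listed in the order of $\mathcal C$, form a weakly fundamental family. Thus (3.4) gives

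$$
S^+(\tilde G)\ge2S_{\mathcal C}(b).
$$

Let $G^+$ be $G$ with its negative links deleted. Draw $\tilde x$ from the maximizer in $\mathcal P(\tilde G)$, and set $X_v=\tilde x_{(v,1)}$ and $X'_v=1-\tilde x_{(v,-1)}$. Flipping both ends of a link preserves covariance, so the laws of $X$ and $X'$ both lie in $\mathcal P(G^+)$. Therefore

$$
S^+(\tilde G)=H(X,X')\le H(X)+H(X')\le2S^+(G^+).
$$

The maximizer in $\mathcal P(G^+)$ is attractive. By (B), it also satisfies the constraints of the negative links. Hence $S^+(G^+)=S^+(G)$, which completes the proof. ∎

By (3.1), $S^+(G)\le\log Z-\theta\cdot b$ for every attractive $\theta$. This proves Theorem 2.1(i), and with it $Z_{\mathcal C}\le Z$.

## 4 Loop corrections to the Bethe free energy

Throughout this section the model and the beliefs are attractive, and $\mathcal C$ is weakly fundamental.

### 4.1 Single cycle

The product of correlations is known to govern the error of BP on an isolated cycle [11, 10, 1]. It also controls the loop entropy.

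**Proposition 4.1.** *Let $L_c=\log(1+Q_c)$ and $W_c=\sum_i(2\rho_i^2\sigma_{i+1}^2)^{-1}$. Then*

$$
\frac{L_c}{1+W_cL_c}\le\Lambda(c)\le L_c,
$$

*where the left-hand side is read as $0$ if $Q_c=0$.*

*Proof.* See Appendix B. ∎

If the correlations on a fixed cycle of length $n$ are all of order $\varepsilon$, and the $\sigma_i$ stay away from zero, then $W_cL_c=O(\varepsilon^{n-2})$. The two bounds then agree to leading order.

For $\ell\in c$, let $\pi_\ell^c$ be the product of the correlations on the other links of $c$.

**Lemma 4.2.**

*(i) If $\rho_\ell\le\pi_\ell^c$ for some $\ell\in c$, then $\Lambda(c)=I_\ell$.*

*(ii) If $\rho_\ell\ge\pi_\ell^c$ for all $\ell\in c$, then the model $P^*$ on $c$ has link marginals exactly $b_\ell$.*

*(iii) At fixed vertex beliefs, $\Lambda(c)$ is non-decreasing in each $\rho_\ell\ge0$.*

*Proof.* (i) The Markov chain on the path $c\setminus\ell$ is attractive and has the prescribed marginals, so it is optimal for that path. By (C), it belongs to the smaller set $\mathcal P(c)$. Thus $S^+(c)=S_B(c)+I_\ell$.

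(ii) Suppose the correlation of $P^*$ on some link satisfies $\rho_\ell^*>\rho_\ell$. Then $J_\ell^*=0$, so $P^*$ is a Markov chain on $c\setminus\ell$, and $\rho_\ell^*$ is the product of its other link correlations. This product is positive, so all the other couplings are positive. Their constraints are then tight. Hence $\rho_\ell^*=\pi_\ell^c\le\rho_\ell$, a contradiction.

(iii) By (3.1), $S^+(c)$ is a finite concave function of $\xi_\ell$, with supergradient $-J_\ell^*$. So $\Lambda(c)$ is locally Lipschitz, with derivative $\hat J_\ell-J_\ell^*$ almost everywhere. If $J_\ell^*=0$, this is non-negative. If $J_\ell^*>0$ and $\ell=uv$, then $b_\ell$ is a marginal of $P^*$. By (B), it equals $e^{J_\ell^*x_ux_v}$ times a log-supermodular function, which gives $\hat J_\ell\ge J_\ell^*$. ∎

### 4.2 Comparison with the Bethe approximation

Define

$$
B_{\mathcal C}(b)=\theta\cdot b+S_B(G)+\sum_{c\in\mathcal C}\Lambda(c).
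$$

This functional involves only pair beliefs. It does not decrease when a cycle is added, and by (3.1) and (3.4),

$$
\theta\cdot b+S_B(G)\le B_{\mathcal C}(b)\le\log Z. \tag{4.1}
$$

Any ascent method on $B_{\mathcal C}$ therefore gives a valid bound at each iteration, whether or not it converges. Evaluating (4.1) at the output of BP and using Proposition 4.1 gives an explicit statement.

**Corollary 4.3.** *At any BP fixed point, with Bethe value $Z_{\rm BP}$,*

$$
\log Z\ \ge\ \log Z_{\rm BP}+\sum_{c\in\mathcal C}\frac{\log(1+Q_c)}{1+W_c\log(1+Q_c)}.
$$

The correction costs $O(\sum_c|c|)$ operations. Suppose that degrees and parameters are bounded, and that couplings are bounded away from zero. Then each cycle of bounded length contributes at least a constant. On a grid, the improvement over $Z_{\rm BP}$ is thus exponential in the number of variables.

It remains to compare $B_{\mathcal C}$ with the Kikuchi functional itself.

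**Proposition 4.4.** *For any attractive pair beliefs $b$, there are consistent beliefs $b'$ with*

$$
\theta\cdot b'+S_{\mathcal C}(b')\ge B_{\mathcal C}(b).
$$

*Proof.* Keep the vertex beliefs fixed. As long as some $\ell\in c\in\mathcal C$ has $\rho_\ell<\pi_\ell^c$, raise $\rho_\ell$ to $\pi_\ell^c$. By (C), the new table is the joint law of the ends of a positive Markov chain, so it is a valid belief.

Such a step does not decrease $B_{\mathcal C}$. Indeed, $\Lambda(c)-I_\ell$ is zero before and after, by Lemma 4.2(i). The other loop entropies do not decrease, by Lemma 4.2(iii). Neither does $\theta\cdot b$.

Each new correlation is a finite product of initial ones, which are all smaller than $1$. Only finitely many such products exceed a given positive number, so the process stops.

At the end, Lemma 4.2(ii) applies to every cycle. Taking $b'_c=P^*$ gives consistent beliefs with $\Delta S_c=\Lambda(c)$. ∎

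Apply this to the Bethe maximizer, which is attractive because $\hat J_\ell=J_\ell$. We get

$$
\log Z_{\mathcal C}\ge\log Z_{\rm Bethe}+\sum_c\Lambda(c).
$$

All terms of the sum are non-negative. By Proposition 4.1, a cycle with positive couplings gives a positive term. This completes the proof of Theorem 2.1.

### 4.3 Free energies at the exact marginals

As in [1, Section 5.3], let $b_v$ and $b_\ell$ now be the exact marginals of $P_\theta$, and let $b_c$ be the pairwise model on $c$ with these marginals. Put

$$
\mathcal F=-\log Z,\qquad \mathcal F_{\rm Bethe}=-\theta\cdot b-S_B(G),\qquad \mathcal F_{\rm Kikuchi}=-\theta\cdot b-S_{\mathcal C}(b).
$$

**Proposition 4.5.** *One has $\mathcal F\le\mathcal F_{\rm Kikuchi}\le\mathcal F_{\rm Bethe}$, and the first inequality can be strict.*

*Proof.* Conditioning on $x_v$ preserves attractiveness. By (B) and the law of total covariance, any three variables therefore satisfy

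$$
\mathrm{Cov}(x_u,x_w)\ge\mathrm{Cov}\big(\mathbb E[x_u|x_v],\mathbb E[x_w|x_v]\big),
$$

that is, $\rho_{uw}\ge\rho_{uv}\rho_{vw}$. By induction along each cycle, the hypothesis of Lemma 4.2(ii) holds. So $\Delta S_c=\Lambda(c)$, and (4.1) gives both inequalities.

For strictness, take the complete graph on $\{0,1,2,3\}$ with the basis $012$, $023$, $031$. Put positive couplings on the triangle $123$ and a coupling $\varepsilon>0$ on the three other links. As $\varepsilon\to0$, each $Q_c$ of the basis tends to zero, so $\mathcal F_{\rm Bethe}-\mathcal F_{\rm Kikuchi}\to0$. On the other hand, (4.1) for the single cycle $123$ gives $\mathcal F_{\rm Bethe}-\mathcal F\ge\Lambda(123)$. By Proposition 4.1, this stays bounded away from zero. ∎

## 5 Overcomplete families of cycles

Theorem 2.1 shows that weakly fundamental families do not overcount. Larger families, such as all plaquettes of a cubic lattice, can be handled with weights $w_c\ge0$. Call the weights *valid* if

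$$
\theta\cdot b+S_B(G)+\sum_cw_c\,\Delta S_c\le\log Z \tag{5.1}
$$

for all attractive models and all consistent beliefs.

**Proposition 5.1.**

*(i) Every convex combination of indicator vectors of weakly fundamental families is valid.*

*(ii) On a connected graph, valid weights satisfy $\sum_cw_c\le|E|-|V|+1$.*

*(iii) On the periodic lattice $(\mathbb Z/m\mathbb Z)^d$ with $d\ge2$, the largest valid uniform weight on the plaquettes tends to $2/d$ as $m\to\infty$.*

*Proof.* (i) Average Theorem 2.1(i).

(ii) This is the test behind the unit sum rule for counting numbers [3]. Take the model with weight $\exp(-J\sum_{uv}\mathbf 1[x_u\ne x_v])$. By continuity, (5.1) extends to the beliefs which put mass $1/2$ on each of the two constant configurations. It then reads

$$
\Big(|V|-|E|+\sum_cw_c\Big)\log2\le\log Z.
$$

Let $J\to\infty$, so that $Z\to2$.

(iii) List the nonzero points $z\in\{0,\dots,m-1\}^d$ lexicographically. Let $i$ be the first index with $z_i\neq0$. For each other index $j$ with $z_j\ne0$, select the plaquette

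$$
\{z,\ z-e_i,\ z-e_i-e_j,\ z-e_j\}.
$$

Its link $\{z,z-e_j\}$ is new, so the family is weakly fundamental. It has $(d-1)m^d-dm^{d-1}+1$ elements.

Translations and permutations of coordinates act transitively on the $\binom d2m^d$ plaquettes. Averaging over them gives a valid uniform weight $2/d-O(1/m)$. By (ii), no valid uniform weight exceeds $2/d+O(m^{-d})$. ∎

## 6 Inverse inference

For empirical beliefs $b$, the log likelihood per sample is $\theta\cdot b-\log Z(\theta)$. By Theorem 2.1(i), no attractive model can exceed $-S_{\mathcal C}(b)$ when $\mathcal C$ is weakly fundamental. For attractive data, (4.1) gives the ceiling $-S_B(G)-\sum_c\Lambda(c)$, which improves on the Bethe one.

Both these bounds and the KIC estimates of [1] require the pairwise model on a cycle with given link marginals $\beta_1,\dots,\beta_n$. Closed formulas are known for trees [21], and the idea of a one-parameter search on a cycle comes from [1]. We choose a parameter for which no branch enumeration is needed. No sign assumption is made in the rest of this section.

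### 6.1 Reduction to one equation

Assume that the $\beta_i$ are marginals of some strictly positive distribution. This is necessary for a solution to exist. Put

$$
\gamma_i=\sqrt{\beta_i(0,0)\beta_i(1,1)}-\sqrt{\beta_i(0,1)\beta_i(1,0)},
$$

which has the sign of $\rho_i$. If two of the $\gamma_i$ vanish, cut these two links. The product of the two remaining Markov chains solves the problem.

Otherwise, number the cycle so that $|\gamma_n|$ is smallest. Then flip variables successively along the path $1,\dots,n$ so that $\gamma_i>0$ for all $i<n$. Flips do not change any $|\gamma_i|$. Let

$$
\eta_i=\beta_i(0,1)+\beta_i(1,0),\qquad \delta=\sum_{i<n}\eta_i-\eta_n.
$$

Then $\delta>0$. Indeed, $\mathbf 1[x_n\ne x_1]\le\sum_{i<n}\mathbf 1[x_i\ne x_{i+1}]$ for every configuration, and the inequality is strict for some.

For real $\mu$ and $x\in\{0,1\}$, define

$$
r_{i,x}(\mu)=\sqrt{\big(\mu+\beta_i(x,1-x)-\beta_i(x,x)\big)^2+4\beta_i(x,0)\beta_i(x,1)}.
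$$

Let $T_i^\mu$ be the stochastic matrix with diagonal entries

$$
T_i^\mu(x,x)=\frac{2\beta_i(x,x)}{\mu+\beta_i(x,0)+\beta_i(x,1)+r_{i,x}(\mu)},
$$

and put

$$
\tau_i(\mu)=\det T_i^\mu,\qquad g_i(\mu)=\tfrac12\big(1-r_{i,0}(\mu)-r_{i,1}(\mu)\big).
$$

Given $\mu$, set $\mu_n=\mu$ and $t=g_n(\mu)$. For $i<n$, let $\mu_i$ be the smaller solution of $g_i(\mu_i)=t$. Since $r_{i,1}^2-r_{i,0}^2$ is affine, this is a quadratic equation. Finally, define

$$
\Psi(\mu)=(1-t)\prod_{i<n}\tau_i(\mu_i)-\mu.
$$

### 6.2 Solution by bisection

**Theorem 6.1.** *The function $\Psi$ is well defined and continuous, and*

$$
\Psi(0)>0>\Psi(n^2/\delta).
$$

*At any zero of $\Psi$, the model (2.3) with $T_i=T_i^{\mu_i}$ has link marginals $\beta_1,\dots,\beta_n$. It is therefore the maximum likelihood model.*

*Proof.* See Appendix C. ∎

Bisection locates a zero within $\varepsilon$ in $\lceil\log_2(n^2/(\delta\varepsilon))\rceil$ steps. Each step takes $O(n)$ arithmetic operations and square roots. In the flipped variables, the parameters are

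$$
J_i=\log\frac{T_i(0,0)T_i(1,1)}{T_i(0,1)T_i(1,0)},\qquad h_i=\log\frac{T_i(1,0)\,T_{i-1}(0,1)}{T_i(0,0)\,T_{i-1}(0,0)}.
$$

The same routine evaluates $\Lambda(c)$. Either Lemma 4.2(i) gives it directly, or Lemma 4.2(ii) applies and it is read from (2.4).

## 7 Conclusion

For attractive binary models, the cycle-based Kikuchi approximation on a weakly fundamental family is a lower bound on the partition function, and its optimum is at least as accurate as the Bethe one. Neither weak coupling, planarity nor aligned fields is required. The single-cycle problem on which the method relies can be solved by bisection for all admissible data.

These results concern partition functions and likelihoods. They do not show that each marginal improves, that GCBP converges, or that the global Kikuchi optimum can be found efficiently. We also leave open whether $Z_{\mathcal C}\le Z$ holds for cycle bases which are not weakly fundamental, and whether Lemma 3.2 has an analogue for larger alphabets.

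## Appendix A. Proof of Lemma 3.1

Let $U$ be uniform on $[0,1]$ and let $x_v=\mathbf 1[U\le p_v]$. This law has $\mathbb E\,x_ux_v=\min(p_u,p_v)>\xi_{uv}$. Mixing it with a small amount of the product law gives a strictly positive $P_0\in\mathcal P(A)$.

For attractive $\theta$,

$$
\log Z_A(\theta)-\theta\cdot b\ge-\mathbb E_{P_0}\log P_\theta.
$$

The right-hand side tends to infinity with $|\theta|$, so the minimum in (3.1) is attained at some $\theta^*$.

The first-order conditions say that $P^*=P_{\theta^*}$ lies in $\mathcal P(A)$, with a tight constraint wherever $J_\ell^*>0$. Hence $H(P^*)$ equals the minimum. By (A), no $P\in\mathcal P(A)$ has larger entropy. ∎

## Appendix B. Proof of Proposition 4.1

Every model on $c$ has the form (2.3). To see this, let $M_i$ be its positive transfer matrices, and let $y_{n+1}$ be the positive right eigenvector of $M_1\cdots M_n$. Put $y_i=M_iy_{i+1}$ and

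$$
T_i(x,z)=\frac{M_i(x,z)\,y_{i+1}(z)}{y_i(x)}.
$$

These matrices are stochastic. They define the same model because $y_1$ is proportional to $y_{n+1}$.

By (2.4) and (3.1), it follows that

$$
\Lambda(c)=\min_{T:\ \tau_i\ge0}\Big[\log\Big(1+\prod_i\tau_i\Big)+\sum_iK_i\Big].
$$

This is non-negative, and the choice $T_i(x,y)=\beta_i(y|x)$ gives the upper bound.

For the lower bound, assume $Q_c>0$ and fix any $T$ with all $\tau_i\ge0$. Let

$$
s_i=\frac{\rho_i\sigma_{i+1}}{\sigma_i},\qquad a_i=\max\Big(0,1-\frac{\tau_i}{s_i}\Big),\qquad a=\min\Big(1,\sum_ia_i\Big).
$$

For a given $i$, put $\zeta_x=T_i(x,1)-\beta_i(1|x)$, so that $\zeta_1-\zeta_0=\tau_i-s_i$. Pinsker's inequality gives

$$
K_i\ge2\big(p_i\zeta_1^2+(1-p_i)\zeta_0^2\big)\ge2\sigma_i^2(\tau_i-s_i)^2\ge2\rho_i^2\sigma_{i+1}^2a_i^2.
$$

By Cauchy–Schwarz, $\sum_iK_i\ge a^2/W_c$.

Moreover $\prod_i\tau_i\ge Q_c\prod_i(1-a_i)\ge(1-a)Q_c$. By concavity of the logarithm,

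$$
\log\Big(1+\prod_i\tau_i\Big)\ge(1-a)L_c\ge(1-a)^2L_c.
$$

The minimum over $a$ of $(1-a)^2L_c+a^2/W_c$ is $L_c/(1+W_cL_c)$. ∎

## Appendix C. Proof of Theorem 6.1

**Step 1: one link.** Drop the index $i$. Consider, for a stochastic matrix $T$, the equation

$$
\frac{\beta(x,x)}{T(x,x)}-\frac{\beta(x,1-x)}{T(x,1-x)}=\mu. \tag{C.1}
$$

The left-hand side decreases from $+\infty$ to $-\infty$ as $T(x,x)$ runs over $(0,1)$. There is thus a unique solution, which decreases with $\mu$. Solving the quadratic shows that it is $T^\mu(x,x)$, and that

$$
2\mu\,T^\mu(x,x)=\mu+\beta(x,0)+\beta(x,1)-r_x(\mu).
$$

Since $\det T=T(0,0)+T(1,1)-1$, the function $\tau$ is decreasing and

$$
g(\mu)=\mu\,\tau(\mu).
$$

Also $T^0(x,y)=\beta(y|x)$, so $\tau(0)$ has the sign of $\gamma$.

Write $\beta_{xy}=\beta(x,y)$. The numbers $r_1(\mu)$ and $r_0(\mu)$ are the distances from the point $(\mu,0)$ of the plane to

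$$
\big(\beta_{11}-\beta_{10},\ 2\sqrt{\beta_{10}\beta_{11}}\big)\qquad\text{and}\qquad\big(\beta_{00}-\beta_{01},\ -2\sqrt{\beta_{00}\beta_{01}}\big).
$$

These two points lie strictly on opposite sides of the horizontal axis. Expanding their squared distance gives $1-4\gamma^2$. Hence $g$ is strictly concave, tends to $-\infty$ at both ends, and satisfies

$$
\max g=\tfrac12\Big(1-\sqrt{1-4\gamma^2}\Big).
$$

**Step 2: definition of $\Psi$.** Since $|\gamma_n|$ is smallest, $t=g_n(\mu)\le\max g_i$ for every $i$. So each $\mu_i$ exists and is continuous in $\mu$.

For $i<n$ we have $\tau_i(\mu_i)>0$. If $\mu_i\le0$, this follows from $\tau_i(\mu_i)\ge\tau_i(0)>0$. If $\mu_i>0$, it follows from $g_i(\mu_i)>g_i(0)=0$, since $g_i$ increases up to $\mu_i$.

At $\mu=0$ we have $t=0$, and all $\mu_i=0$ because $g_i'(0)=\tau_i(0)>0$ for $i<n$. Thus $\Psi(0)>0$.

**Step 3: change of sign.** Let $\mu\ge2$ and

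$$
y=1-t=\tfrac12\big(1+r_{n,0}(\mu)+r_{n,1}(\mu)\big).
$$

Write each $r_{n,x}(\mu)$ as $\sqrt{A_x^2+B_x}$, as in its definition. Then $A_x\ge\mu/2$, $A_0+A_1=2\mu+2\eta_n-1$ and $B_0+B_1\le1$. The bounds $A\le\sqrt{A^2+B}\le A+B/(2A)$ give

$$
\mu+\eta_n\le y\le\mu+\eta_n+\frac1{2\mu}. \tag{C.2}
$$

In particular $t<0$, so $\mu_i<0$ for $i<n$. Abbreviate $T_i=T_i^{\mu_i}$ and $\tau_i=\tau_i(\mu_i)$. By Step 1, $T_i(x,x)\ge T_i^0(x,x)\ge\beta_i(x,x)$. Then (C.1) gives

$$
T_i(x,1-x)\ge\frac{\beta_i(x,1-x)}{1-\mu_i}.
$$

Sum over $x$ and use $1-\mu_i=1-t/\tau_i\le y/\tau_i$. This yields $1-\tau_i\ge\eta_i\tau_i/y$, that is,

$$
\frac1{\tau_i}\ge1+\frac{\eta_i}y.
$$

With $\eta=\sum_{i<n}\eta_i<n-1$, it follows that

$$
y\prod_{i<n}\tau_i\le\frac{y^2}{y+\eta}=y-\eta+\frac{\eta^2}{y+\eta}.
$$

Together with (C.2), this gives

$$
\Psi(\mu)\le-\delta+\frac{1/2+\eta^2}{\mu}<-\delta+\frac{n^2}\mu.
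$$

Since $n^2/\delta>2$, we obtain $\Psi(n^2/\delta)<0$.

**Step 4: a zero matches the marginals.** Suppose $\Psi(\mu)=0$, and put $q=\prod_{i=1}^n\tau_i$. Then $t=\mu_n\tau_n=(1-t)q$, so $1-t=1/(1+q)$. For $i<n$ we have $\mu_i=t/\tau_i$. Hence, for every $i$,

$$
\mu_i=\frac{\prod_{j\ne i}\tau_j}{1+q}.
$$

Let $U_i=T_{i+1}\cdots T_nT_1\cdots T_{i-1}$. The marginal of $P_T$ on link $i$ is

$$
P_i(x,z)=\frac{T_i(x,z)\,U_i(z,x)}{1+q}.
$$

The matrix $U_i$ is stochastic, so $U_i(x,x)-U_i(1-x,x)=\det U_i=\prod_{j\ne i}\tau_j$. Thus (C.1), with $T=T_i$ and $\mu=\mu_i$, holds with $P_i$ in place of $\beta_i$.

Subtracting the two versions of (C.1) shows that

$$
\beta_i(x,z)-P_i(x,z)=e_i(x)\,T_i(x,z)
$$

for some vector $e_i$. Summing over $z$ identifies $e_i$ as the difference of the two marginals at vertex $i$, so its entries add up to zero. Summing over $x$ then gives

$$
e_{i+1}=e_iT_i=\tau_ie_i.
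$$

Going once around the cycle, $e_1=qe_1$. Since $|q|<1$, all $e_i$ vanish, and $P_i=\beta_i$ for every $i$. ∎
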